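\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\te}{\tilde{\mathbf{e}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}

\title[Nonexistence of a critical exponent]{Nonexistence of a critical exponent for the semilinear wave equation with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
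We prove that the equation $u_{tt}-\Delta u+a(t,x)u_t=|u|^p$ need not have a critical exponent, in any space dimension $n$. Given an arbitrary $F_\sigma$ subset $S$ of $(1,n/(n-2)_+)$, we construct a smooth nonnegative damping for which small data global existence holds if and only if $p\in S$. For instance, small solutions may be global for the small powers and not for the large ones, or exactly for the rational powers. The damping exceeds the scale-invariant size $(1+t)^{-1}$ only by an arbitrarily slowly growing factor. Dampings of size $O((1+t)^{-1})$ already separate any two disjoint compact sets of powers.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_{tt}-\Delta u+a(t,x)u_t=|u|^p,&(t,x)\in(0,\infty)\times\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\R^n.
\end{array}\right.
\end{equation}
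Here $u$ is real-valued, and $a\ge0$ is smooth and bounded on each strip $[0,T]\times\R^n$. The power $p$ belongs to
\[
I=(1,\infty)\quad(n=1,2),\qquad I=\Big(1,\frac n{n-2}\Big)\quad(n\ge3).
\]
Let $\cG(a)$ be the set of $p\in I$ for which \emph{small data global existence} holds. By this we mean that, for every $R>0$, all sufficiently small data in $H^1\times L^2$ supported in $\{|x|\le R\}$ give global solutions. The central problem on \eqref{eq} has been to find the \emph{critical exponent} $p_c$, above which small data global existence holds and below which it fails.

Without damping, $p_c$ is the Strauss exponent $p_S(n)$ (see \cite{J,GLS,YZ}), with $p_S(1)=\infty$. For $a\equiv1$ it is $1+2/n$, by Todorova and Yordanov \cite{TY} and Zhang \cite{Z}. Effective dampings depending on $x$ alone or on $t$ alone were treated in \cite{ITY,LNZ}. For rapidly decaying dampings the Strauss exponent returns: see \cite{LT,WY,LW} for $a(t)$, and \cite{LLTW,AMW1} for $a(x)$. The scale-invariant dampings $\mu/t$ and $\mu/|x|$ shift the Strauss exponent \cite{IS}. Recent global existence theorems for them are due to Li and Yin \cite{LY} and to Adamson, Metcalfe and Wang \cite{AMW2}.

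Much less is known when $a$ depends on both variables. Nishihara, Sobajima and Wakasugi \cite{NSW} stated a conjecture on $p_c$ for $a=a_0\langle x\rangle^{-\alpha}(1+t)^{-\beta}$. For dampings with no special form, Wakasugi \cite{Wa} proved that $\cG(a)=\emptyset$ if $n=1$ and
\begin{equation}\label{wak}
|\partial_t^\alpha\partial_x^\beta a(t,x)|\le\delta(1+t)^{-k-\alpha}\qquad(\alpha,\beta=0,1)
\end{equation}
with $k>1$ and small $\delta$. One would like to know the critical exponent of a general damping.

This question assumes that a threshold exists. The assumption is natural, because $|u|^p$ decreases with $p$ when $|u|<1$. When a comparison principle is available, this observation does carry global existence from one power to the larger ones; it is used in this way in \cite{LY}. We show that the assumption is false for \eqref{eq}, and that $\cG(a)$ can be any $F_\sigma$ set. We know of no earlier example in which $\cG(a)$ contains a power and omits a larger one.

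Our source of blow-up is the test function method of \cite{Z}. In \cite{LNZ,Wa} it is applied after finding a positive solution of $g_{tt}-\Delta g-(ag)_t=0$ for the given $a$. We choose $g$ first and solve this equation for $a$.

\begin{lemma}\label{test}
Let $W\subset I$ be compact, let $0\le f\in C_0^\infty(B_1)$ be radial, and let $c>0$. There are a smooth function $g\ge1$ with $\Delta g=f$ and a function $\phi\in C_0^\infty(B_1)$ such that the following holds for all large $T$. Suppose that $p\in W$, that
\begin{equation}\label{testa}
a(t,x)=(2T-t)f(x)/g(x)\quad\text{on }[0,T]\times B_T,
\end{equation}
and that \eqref{eq} has a solution on $[0,T]$. Then
\[
\cM_T(u_0,u_1):=\int u_0f\,dx+\frac1{2T}\int u_1(x)g(x)\phi(x/T)\,dx\le c.
\]
\end{lemma}

Solutions are always those given by the following standard result (see, for example, \cite{IT}).

\begin{proposition}\label{local}
Let $p\in I$ and let $(u_0,u_1)\in H^1\times L^2$ have compact support. Then \eqref{eq} has a unique maximal solution $u\in C([0,T^*);H^1)\cap C^1([0,T^*);L^2)$. Its support spreads with speed at most one. If $T^*<\infty$, then $\|(u,u_t)(t)\|_{H^1\times L^2}\to\infty$ as $t\uparrow T^*$.
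\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $n\ge1$ and let $S\subset I$ be an $F_\sigma$ set. Let $\omega:[0,\infty)\to(0,\infty)$ satisfy $\omega(t)\to\infty$ as $t\to\infty$. Then there is a nonnegative $a\in C^\infty([0,\infty)\times\R^n)$ with the following properties.
\begin{itemize}
\item[(i)] $\cG(a)=S$.
\item[(ii)] There are $\varphi\in C_0^\infty\times C_0^\infty$ and positive numbers $\varepsilon_k\to0$ such that, for every $p\in I\setminus S$, the solution with data $\varepsilon_k\varphi$ blows up in finite time for infinitely many $k$.
\item[(iii)] The estimate
\[
|\partial_{t,x}^\alpha a(t,x)|\le\omega(t)(1+t)^{-1-|\alpha|}\qquad(x\in\R^n)
\]
holds for all $t\ge0$ if $|\alpha|\le2$. For every other $\alpha$ it holds for all large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm (i)} Let $n\le3$. The choice $S=(1,2]$ reverses the usual picture: small solutions are global for $p\le2$, and arbitrarily small data blow up for each $p\in I$ above $2$. One may also take $S=\mathbf Q\cap I$ or a Cantor set.

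{\rm (ii)} With $\omega(t)=\delta(1+t)^{1-k}$, the damping satisfies \eqref{wak} for any prescribed $k<1$ and $\delta>0$. Thus, for $n=1$ and small $\delta$, condition \eqref{wak} forces $\cG(a)=\emptyset$ if $k>1$ and allows every $F_\sigma$ set if $k<1$.
\end{remark}

The critical exponent already fails to exist at the scale-invariant size.

\begin{theorem}\label{second}
Let $n\ge1$ and let $S_0,S_1$ be disjoint nonempty compact subsets of $I$. There is a nonnegative $a\in C^\infty([0,\infty)\times\R^n)$ such that $S_0\subset\cG(a)$, $S_1\cap\cG(a)=\emptyset$ and
\[
|\partial_{t,x}^\alpha a(t,x)|\le C_\alpha(1+t)^{-1-|\alpha|}\quad\text{for every }\alpha.
\]
\end{theorem}

\begin{remark}
Our dampings are specially constructed, and the theorems say nothing about the power-type coefficients of \cite{NSW}. For $p\notin S$ we prove blow-up along a sequence of amplitudes tending to zero. We do not prove it for every small amplitude.
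\end{remark}

Let us describe the proof. A very strong damping freezes the solution, so the damping can be used to open and close cavities (Section 3). With suitable cavities one can project onto a single standing wave, copy it and enlarge it (Section 4). Next we let a standing wave oscillate for a long time over a static background. The averaged nonlinearity leaves the wave unchanged if the background is zero and moves it otherwise, and in the second case repeated projections destroy it. This gives a switch (Section 5). We drive the switch by a background which vanishes when $p$ equals a prescribed power $q$. In this way small solutions can be led to the blow-up of Lemma \ref{test} for $p$ near $q$, while they all stay small for $p$ away from $q$ (Section 6). Sections 7 and 8 arrange such trials at larger and larger scales.

Several ingredients come from elsewhere. Khapalov \cite{Kh} used a variable damping as a multiplicative control of a string. The repeated projections in Lemma \ref{dil} are a form of the Zeno effect \cite{MS}, and Section 5 uses the averaging method of Bogoliubov and Mitropolsky \cite{BM}. Lemma \ref{test} is an analogue of the blow-up for $p<n/(n-2)$ caused by inhomogeneous boundary data on an obstacle \cite{Z2,JSY}.

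We close the introduction with the notation. The open ball of radius $R$ about the origin is $B_R$, and $W$ always denotes a compact subset of $I$. A \emph{state} is a compactly supported pair $z=(u,v)\in H^1\times L^2$. We use the energy norm $\|z\|^2=\int(|\nabla u|^2+v^2)dx$ and its inner product $\langle\cdot,\cdot\rangle$. We put $\cH(O)=H_0^1(O)\times L^2(O)$, extending functions by zero, and $\cH_R=\cH(B_R)$. We write $X\sim Y$ if $C^{-1}Y\le X\le CY$.

\section{Proof of Lemma \ref{test}}
Let $g$ be the radial solution of $\Delta g=f$ with $g(0)=A\ge1$. Then $g\ge A$, and $|\nabla g|$ is a constant multiple of $|x|^{1-n}$ for $|x|\ge1$. Hence $|x||\nabla g|\le Cg$ there, with $C$ independent of $A$.

Let $p'=p/(p-1)$ and fix an integer $k\ge2\max_Wp'$. Take a smooth nonincreasing $\chi$ which is $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$. For $T\ge2$ put
\[
\phi(x)=\chi(|x|)^k,\qquad \rho=\chi(t/T)\chi(|x|/T),\qquad\psi=g\rho^k.
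\]
Since $(ag)_t=-\Delta g$, we have
\[
L\psi:=\psi_{tt}-\Delta\psi-(a\psi)_t=g(\partial_t^2-\Delta)\rho^k-2\nabla g\cdot\nabla\rho^k-(2T-t)f\partial_t\rho^k .
\]
Therefore $|L\psi|\le C(T^{-2}g+f)\rho^{k-2}$. Multiplying \eqref{eq} by $\psi$, integrating by parts and using Young's inequality, we get
\begin{align*}
2T\cM_T(u_0,u_1)&=\iint(uL\psi-|u|^p\psi)\,dxdt\le\iint_{\psi>0}|L\psi|^{p'}\psi^{1-p'}dxdt\\
&\le CT\Big(T^{n-2p'}\sup_{B_T}g+A^{1-p'}\Big).
\end{align*}
Choose $A$ so that $CA^{1-p'}\le c$ on $W$. Now $\sup_{B_T}g$ is $O(T)$, $O(\log T)$ or $O(1)$ according as $n=1$, $n=2$ or $n\ge3$. Moreover $2p'>\max\{n,2\}$ on $I$. Hence $T^{n-2p'}\sup_{B_T}g\to0$ uniformly on $W$, and the lemma follows. \qed

\section{The limit of strong damping}
We introduce a \emph{coupling} $\mu\ge0$ and consider
\begin{equation}\label{mu}
u_{tt}-\Delta u+au_t=\mu|u|^p .
\end{equation}
If $u$ has coupling $\mu$ and $r>0$, then $u/r$ has coupling $\mu r^{p-1}$. We call this property \emph{homogeneity}.

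A \emph{cavity} is a finite union of bounded Lipschitz domains with disjoint closures. A \emph{move} $(O,b,\tau)$ consists of a cavity $O$, a smooth bounded function $b\ge0$ on $\R^{1+n}$ and a duration $\tau>0$. It takes a state $(u_0,u_1)$ to $(u,u_t)(\tau)$, where $u$ solves \eqref{mu} in $O$ with $a=b$ and
\[
u(t)-u_0\in H_0^1(O),\qquad u(0)=u_0,\qquad u_t(0)=1_Ou_1 .
\]
Thus $u$ is frozen outside $O$. Let $h_Ou_0$ be the function which is harmonic in $O$ and differs from $u_0$ by an element of $H^1_0(O)$. Then $u-h_Ou_0$ solves an ordinary Dirichlet problem in $\cH(O)$. The move is called \emph{free} if $b=0$.

A \emph{program} $P$ is a finite sequence of moves. It is \emph{inside} $O$ if all its cavities are contained in $O$. We write $P_{p,\mu}z$ for the final state, when the solution exists throughout. The linear map obtained for $\mu=0$ is denoted by $P_0$.

Replace the right-hand side of \eqref{mu} by a source $F$. Then
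\begin{equation}\label{energy}
\|z(t)\|\le\|z(0)\|+\int_0^t\|F(s)\|_{L^2}ds
\end{equation}
holds for every program and for every bounded measurable damping $a\ge0$. By Sobolev's inequality, the map $(p,u)\mapsto|u|^p$ into $L^2$ is Lipschitz on bounded subsets of $W\times H^1_0(B_R)$. Gronwall's inequality now gives the following fact, which we call \emph{stability}.

Consider a program or a damping on $[0,D]$, with all states in $\cH_R$ and $p\in W$. Let $\bar z$ be a solution with right-hand side $\mu|\bar u|^p+F$, and let $\|\bar z(t)\|\le M$. If $d=\|z(0)-\bar z(0)\|+\|F\|_{L^1L^2}\le1/C$, then the solution $z$ with right-hand side $\mu|u|^p$ exists on $[0,D]$ and
\[
\sup_t\|z(t)-\bar z(t)\|\le Cd .
\]
Here $C$ depends only on $W$, $R$, $M$ and an upper bound for $\mu D$. In particular, it does not depend on the damping. Small changes of $p$ and $\mu$ can be included in $F$.

\begin{lemma}\label{pen}
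For a program of duration $D$ there are nonnegative $a_\nu\in C_0^\infty((0,D)\times\R^n)$ with the following property. Let $z=(u,u_t)$ be any solution of the program, existing up to the end $t_*$ of some move. Then, for large $\nu$, the solution $z^\nu$ of \eqref{mu} with $a=a_\nu$ and the same data exists on $[0,t_*]$, and
\[
z^\nu(t_*)\to z(t_*),\qquad\limsup_{\nu\to\infty}\sup_{t\le t_*}\|z^\nu(t)\|\le\|z(0)\|+\mu\int_0^{t_*}\||u|^p\|_{L^2}dt.
\]
Given one move $(O,b,\tau)$, neither the first nor the last, and a compact subset of $O$, we may require that $a_\nu=b$ on this subset during the whole move.
\end{lemma}

\begin{proof}
Consider first one move and the linear equation with a given source $F\in L^1L^2$. Let $z^N$ be the solution with $a=b1_O+N1_{O^c}$. We claim that $z^N(t)\to z(t)$ for $0<t\le\tau$. By linearity, density and \eqref{energy}, two cases suffice.

Let $u_0=0$, $F=0$ and $u_1\in C_0^\infty(\R^n\setminus\overline O)$. Then $N^{-1}(1-e^{-Nt})u_1$ solves the equation up to an error $O(1/N)$. Hence $z^N(t)\to0=z(t)$.

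Let $u_1=0$ outside $O$. We have
\[
\frac12\|z^N(t)\|^2+\int_0^t\!\!\int a|u^N_t|^2=\frac12\|z(0)\|^2+\int_0^t\!\!\int Fu_t^N .
\]
So $z^N$ is bounded and $u_t^N\to0$ in $L^2((0,\tau)\times O^c)$. Every weak limit of $u^N-u_0$ therefore takes values in $H^1_0(O)$. It solves the Dirichlet problem defining the move, so it equals $u-u_0$. By equicontinuity in $H^{-1}$, we get $\nabla u^N(t)\rightharpoonup\nabla u(t)$ and $1_Ou_t^N(t)\rightharpoonup u_t(t)$ for each $t$. Comparing the identity above with the energy identity of the move, we find $\limsup\|z^N(t)\|\le\|z(t)\|$. This proves the claim.

By \eqref{energy} the claim extends to programs. Now approximate the resulting piecewise smooth damping, boundedly and almost everywhere, by nonnegative functions in $C_0^\infty$ having the required values. For fixed $(z(0),F)$ the solutions converge, because the change of the damping times $u_t^N$ tends to zero in $L^1L^2$. A diagonal choice over a countable dense set of pairs $(z(0),F)$ gives one sequence $a_\nu$ which works for all pairs.

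Finally take $F=\mu|u|^p$ on $[0,t_*]$. The corresponding linear solutions $\bar u^\nu$ solve \eqref{mu} up to the error $\mu(|u|^p-|\bar u^\nu|^p)$. This tends to zero in $L^1L^2$ by dominated convergence. We conclude by \eqref{energy} and stability.
\end{proof}

\section{Linear programs}
For a cavity, let $\xi_1^2\le\xi_2^2\le\cdots$ be the Dirichlet eigenvalues. Let $U(t)$ be the unitary group of the Dirichlet wave equation.

\begin{lemma}\label{dom}
For $n\ge2$ there is a bounded Lipschitz domain such that $\xi_j/\xi_1\notin\mathbf Z$ for all $j\ge2$.
\end{lemma}

\begin{proof}
The eigenvalues of the planar annulus $1<|x|<1+d$ are the Dirichlet eigenvalues $\sigma_{l,k}(d)$, $k\ge1$, of $-\partial_r^2+(l^2-\frac14)r^{-2}$ on $(1,1+d)$, for $l\ge0$. They are analytic in $d>0$, and
\[
\sigma_{l,k}(d)=k^2\pi^2d^{-2}+l^2-\tfrac14+o(1)\qquad(d\to0).
\]
An identity $\sigma_{l,k}\equiv m^2\sigma_{0,1}$ with $m\in\mathbf N$ forces $k=m$ and $l^2-\frac14=-\frac14m^2$. This gives $(l,k)=(0,1)$. Hence all but countably many $d$ work for $n=2$.

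If a domain has the property, its product with an interval has the eigenvalues $\xi_j^2+k^2s$, where $s>0$ depends on the length. For $(j,k)\ne(1,1)$, the equation $\xi_j^2+k^2s=m^2(\xi_1^2+s)$ has at most one solution $s$. So all but countably many lengths work.
\end{proof}

We now fix a domain $\Omega$ with $0\in\Omega\subset B_1$, two unit vectors $\be=(e,0)$ and $\te=(0,\tilde e)$ in $\cH(\Omega)$, and a \emph{quarter period} $t_0$.
\begin{itemize}
\item For $n\ge2$, $\Omega$ is as in Lemma \ref{dom}, $e>0$ is the first eigenfunction, $\tilde e=\xi_1e$ and $t_0=\pi/(2\xi_1)$.
\item For $n=1$, $\Omega=(-1,1)$, $e=(1-|x|)/\sqrt2$, $\tilde e=1/\sqrt2$ and $t_0=1$.
\end{itemize}
In both cases $e$ and $\tilde e$ are positive and continuous in $\Omega$, and
\[
U(t_0)\te=\be,\qquad U(2t_0)\be=-\be,\qquad U(3t_0)\be=\te .
\]
For $n=1$ this follows from d'Alembert's formula, which also shows that $U(2t_0)=-1$ on all even states.

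For a \emph{copy} $O=x_0+r\Omega$ we put
\[
\be_O=\big(e(\tfrac{x-x_0}r),0\big),\qquad\te_O=\big(0,r^{-1}\tilde e(\tfrac{x-x_0}r)\big).
\]
Both vectors have norm $r^{(n-2)/2}$, and the quarter period is $rt_0$. A linear map is called \emph{available} inside a set if it is a limit in operator norm of maps $P_0$, with programs $P$ inside that set. Compositions of available maps are available.

\begin{lemma}\label{filter}
For each copy $O$, the following maps of $z=(u,v)$ are available inside $O$:
\[
\Pi_Oz=(h_Ou,0)+\frac{\langle z,\be_O\rangle}{\|\be_O\|^2}\be_O,\qquad
\tilde\Pi_Oz=(h_Ou,0)+\frac{\langle z,\te_O\rangle}{\|\be_O\|^2}\be_O .
\]
\end{lemma}

\begin{proof}
The second map is a free move of one quarter period followed by the first. A linear program inside $O$ fixes $(h_Ou,0)$ and removes the velocity outside $O$. So it is enough to obtain the orthogonal projection of $\cH(\Omega)$ onto $\be$.

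We use the elementary estimate (cf.\ \cite{M}) that solutions of $y''+Ny'+\xi^2y=0$ satisfy
\begin{equation}\label{mode}
(y'^2+\xi^2y^2)(t)\le C\exp\big(-ct\min\{N,\xi^2/N\}\big)(y'^2+\xi^2y^2)(0).
\end{equation}
For $n=1$, apply the moves $((-1,0),1,\tau)$ and $((0,1),1,\tau)$. As $\tau\to\infty$, their composition converges in norm to $z\mapsto(u(0)(1-|x|),0)=\langle z,\be\rangle\be$.

Let $n\ge2$. As $N\to\infty$, the move $(\Omega,N,sN)$ converges on each mode to the heat map $(u,v)\mapsto(\exp(s\Delta)u,0)$. By \eqref{mode} it converges in norm. Alternate $2k+1$ heat maps, of total heat time $s$, with $2k$ free moves of duration $2t_0$. The composition removes the velocity and multiplies the $j$-th mode of $u$ by
\[
\exp(-s\xi_j^2)\cos^{2k}(\pi\xi_j/\xi_1).
\]
By Lemma \ref{dom}, this tends to zero as $k\to\infty$, uniformly in $j\ge2$. It remains to let $s\to0$.
\end{proof}

A free move of suitable duration followed by $\Pi_O$ takes $\be_O$ to $c\be_O$, for any given $c\in[-1,1]$. We call this an \emph{attenuation}. Put $\gamma=\max\{0,(n-2)/2\}$, and note that $2/(p-1)>\gamma$ for $p\in I$.

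\begin{lemma}\label{dil}
For $0<L\le\Lambda$, some map available inside $B_\Lambda$ takes $\be_{L\Omega}$ to $\frac12(L/\Lambda)^\gamma\be_{\Lambda\Omega}$.
\end{lemma}

\begin{proof}
Let $\phi_r=r^{-n/2}\tilde e(\cdot/r)$, which is a unit vector in $L^2$. A free move of three quarter periods in $r\Omega$, followed by $\tilde\Pi_{r'\Omega}$, takes $\be_{r\Omega}$ to
\[
(\phi_r,\phi_{r'})_{L^2}\,(r/r')^{(n-2)/2}\,\be_{r'\Omega}.
\]
For $n=1$, $r=L$ and $r'=\Lambda$, the coefficient is $1$. For $n\ge2$ we have $\tilde e\in H^1(\R^n)$, so
\[
(\phi_r,\phi_{r'})_{L^2}=1-\tfrac12\|\phi_r-\phi_{r'}\|_{L^2}^2=1-O((r'/r-1)^2).
\]
Along a fine subdivision of $[L,\Lambda]$, the product of these factors exceeds $1/2$. In both cases we finish with an attenuation.
\end{proof}

\section{Weakly nonlinear programs}
We fix $W$ in this section and the next. Choose a copy $O_3\Subset\Omega$. Then choose two small copies $O_1,O_2\Subset\Omega$ of equal size, with disjoint closures, such that $O_1\subset O_3$ and $O_2$ meets $\partial O_3$. Write $\be_j=\be_{O_j}$ and $\te_j=\te_{O_j}$, and put
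\[
\bk=(k,0)=\tilde\Pi_{O_3}\te_1,\qquad\bh=(h,0)=\tilde\Pi_{O_3}\be_2 .
\]
Then $\bk$ is a positive multiple of $\be_3$. The function $h\in H_0^1(\Omega)$ is harmonic and positive in $O_3$.

From now on $U(t)$ is the group of $O_3$, and $t_3$ is the quarter period of $O_3$. During a free move in $O_3$, a state $\beta\bh+z$ with $z\in\cH(O_3)$ keeps this form. The function $Z(t)=U(-t)z(t)$ satisfies
\begin{equation}\label{inter}
Z'=\mu\,U(-t)N_\beta(U(t)Z),\qquad N_\beta(w,v)=(0,1_{O_3}|\beta h+w|^p).
\end{equation}
Since the spectrum is discrete, $t\mapsto U(-t)N_\beta(U(t)z)$ is almost periodic. Hence
\begin{equation}\label{mean}
V_\beta(z)=\lim_{T\to\infty}\frac1T\int_{t'}^{t'+T}U(-t)N_\beta(U(t)z)\,dt
\end{equation}
exists, uniformly in $t'$. The integrand is Lipschitz in $(p,\beta,z)$ on bounded sets, uniformly in $t$. So $V$ has the same property, and the limit is uniform on compact sets.

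\begin{lemma}\label{field}
We have $\langle V_\beta(z),z\rangle=0$. Moreover, $V_\beta(\alpha\bk)=0$ if and only if $\alpha\beta=0$.
\end{lemma}

\begin{proof}
Let $U(t)z=(w,w_t)$. Then $\langle V_\beta(z),z\rangle$ is the time average of $\int_{O_3}|\beta h+w|^pw_t\,dx$. This is the derivative of a bounded function, so its average is zero.

We have $V_\beta(0)=0$, because $U(t)$ has average zero. Next let $\beta=0$. Since $U(2t_3)\bk=-\bk$ and $N_0(-z)=N_0(z)$, the vector $V_0(\alpha\bk)$ is fixed by $U(2t_3)$. For $n\ge2$ this operator fixes no nonzero vector, by Lemma \ref{dom}. For $n=1$ the vector is even about the midpoint of $O_3$, so $U(2t_3)$ changes its sign. In both cases it is zero.

Finally let $\alpha\beta\ne0$. The first component $k(t)$ of $U(t)\bk$ is also the second component of $U(t)(0,k)$, and $k(t+2t_3)=-k(t)$. Hence $\langle V_\beta(\alpha\bk),(0,k)\rangle$ is the average over a period of
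\[
\frac12\int_{O_3}\big(|\beta h+\alpha k(t)|^p-|\beta h-\alpha k(t)|^p\big)k(t)\,dx .
\]
Wherever $k(t)\ne0$, the integrand has the strict sign of $\alpha\beta$.
\end{proof}

By the lemma, the flow $\Phi^s_\beta$ of $V_\beta$ is global and preserves the norm. Define
\[
\Gamma_s(\alpha,\beta)=\|\bk\|^{-2}\langle\Phi_\beta^s(\alpha\bk),\bk\rangle .
\]
This function is continuous in $(p,s,\alpha,\beta)$. Since $V_{c\beta}(cz)=c^pV_\beta(z)$,
\begin{equation}\label{hom}
\Gamma_s(c\alpha,c\beta)=c\,\Gamma_{sc^{p-1}}(\alpha,\beta)\qquad(c>0).
\end{equation}
Let $|\alpha|,|\beta|\le1$. The Lipschitz bound gives $\|V_\beta(\alpha\bk)\|\le C|\alpha|$. It also gives $\|\Phi_\beta^s(\alpha\bk)-\alpha\bk\|\sim s\|V_\beta(\alpha\bk)\|$ for $0\le s\le s_0$, if $s_0$ is small. By conservation of the norm, for $\alpha\ne0$,
\begin{equation}\label{loss}
1-\frac{\Gamma_s(\alpha,\beta)}\alpha=\frac{\|\Phi_\beta^s(\alpha\bk)-\alpha\bk\|^2}{2\|\alpha\bk\|^2}\sim\frac{s^2\|V_\beta(\alpha\bk)\|^2}{\alpha^2}.
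\end{equation}
We fix $s_0$ so small that this quantity is at most $1/2$.

Let $\Gamma_s^K$ be the $K$-th iterate of $\Gamma_s$ in the variable $\alpha$. For $0<s\le s_0$, the number $\Gamma^K_s(\alpha,\beta)$ has the sign of $\alpha$, and its modulus does not increase with $K$. Its limit is a fixed point of $\Gamma_s(\cdot,\beta)$. By Lemma \ref{field} and \eqref{loss},
\begin{equation}\label{switch}
\Gamma_s^K(\alpha,0)=\alpha,\qquad\lim_{K\to\infty}\Gamma_s^K(\alpha,\beta)=0\quad\text{if }\beta\ne0.
\end{equation}
This is the switch mentioned in the introduction.

\begin{definition}
Let $z_p(\theta)$ and $z'_p(\theta)$, for $p\in W$ and $|\theta|\le1$, be elements of $\cH(\Omega)$ of norm $O(|\theta|)$. We write $z\rightsquigarrow z'$ if there is $C$ with the following property. For every $\epsilon>0$ and all sufficiently small $\lambda>0$, there is a program inside $\Omega$ of duration at most $C/\lambda$, independent of $p$ and $\theta$, such that the solution with coupling $\lambda$ starting from $z_p(\theta)$ stays bounded by $C|\theta|$ and ends within $\epsilon|\theta|$ of $z'_p(\theta)$.

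A real function $G=G_p(\theta)$ is \emph{attainable} if $|G_p(\theta)|\le|\theta|$ and $\theta\be\rightsquigarrow G_p(\theta)\be$.
\end{definition}

The bound on the duration makes the stability constant independent of $\epsilon$ and $\lambda$. Hence $\rightsquigarrow$ is transitive. Stability also gives $z\rightsquigarrow Az$ for every map $A$ available inside $\Omega$. In particular, $c\theta$ is attainable for $|c|\le1$, and compositions of attainable functions are attainable.

A program attaining $G$ with coupling $r^2\lambda$ can be rescaled to any copy $O=x_0+r\Omega$. There it works with coupling $\lambda$ and takes $\theta\be_O$ approximately to $G_p(\theta)\be_O$.

\begin{lemma}\label{rules}
There is $\kappa\in(0,1/2]$ such that, if $G$ and $H$ are attainable, then so are
\[
\kappa\big(G(\kappa\theta)+H(\kappa\theta)\big)\quad\text{and}\quad\kappa\,\Gamma_s^K\big(G(\kappa\theta),H(\kappa\theta)\big)\qquad(0<s\le s_0,\ K\ge1).
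\]
\end{lemma}

\begin{proof}
The positive constants $c_1,\dots,c_5$ below depend only on the cavities. We take $\kappa$ smaller than all of them, and use attenuations to replace each of them by $\kappa$.

A free move in $\Omega$ takes $\theta\be$ to $\theta\te$. A free move of one quarter period in $O_1\cup O_2$, followed by $\Pi_{O_1}$ and $\Pi_{O_2}$, then gives $\theta(c_1\be_1+c_2\be_2)$. Running $G$ in $O_1$ and then $H$ in $O_2$, we obtain
\[
\theta\be\rightsquigarrow\alpha\be_1+\beta\be_2,\qquad\alpha=G(\kappa\theta),\quad\beta=H(\kappa\theta).
\]
A free move of three quarter periods in $O_1\cup O_2$, followed by $\tilde\Pi_\Omega$, takes this state to $(c_3\alpha+c_4\beta)\be$. This gives the first function.

For the second function, a free move in $O_1$ gives $\alpha\te_1+\beta\be_2$. The map $\tilde\Pi_{O_3}$ takes this to $\alpha\bk+\beta\bh$. We claim that, whenever $|\alpha|,|\beta|\le|\theta|$,
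\begin{equation}\label{round}
\alpha\bk+\beta\bh\rightsquigarrow\Gamma_s(\alpha,\beta)\bk+\beta\bh .
\end{equation}
Use a free move in $O_3$ of duration $\tau\in4t_3\mathbf N$ with $|\tau-s/\lambda|\le4t_3$. After division by $|\theta|$, the coupling is $\mu=\lambda|\theta|^{p-1}\le\lambda$, and $\alpha'=\alpha/|\theta|$ and $\beta'=\beta/|\theta|$ lie in $[-1,1]$. The function $\bar Z(t)=\Phi_{\beta'}^{\mu t}(\alpha'\bk)$ stays in a fixed compact set for $t\le\tau$. We have
\[
\sup_{t\le\tau}\Big\|\mu\int_0^t\big\{U(-t')N_{\beta'}(U(t')\bar Z(t'))-V_{\beta'}(\bar Z(t'))\big\}dt'\Big\|\to0\qquad(\lambda\to0),
\]
uniformly in the parameters. To see this, split $[0,t]$ into intervals of a large fixed length and one shorter interval. On each of them $\bar Z$ varies by $O(\lambda)$, and on the full ones \eqref{mean} applies.

By Gronwall's inequality, the solution of \eqref{inter} satisfies $Z-\bar Z\to0$ uniformly. Since $U(\tau)\bk=\bk$, we have $\langle z(\tau),\bk\rangle=\langle Z(\tau),\bk\rangle$. Now apply a fixed program close to $\Pi_{O_3}$ in operator norm, and use \eqref{hom}. This proves \eqref{round}.

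Apply \eqref{round} $K$ times. Then a free move in $O_3$ turns $\bk$ into a positive multiple of $\te_3$ and fixes $\bh$. Finally, $\tilde\Pi_\Omega$ annihilates $\bh$ and gives $c_5\Gamma_s^K(\alpha,\beta)\be$.
\end{proof}

We call an attainable function \emph{regular} if $G_p(\theta)/\theta$ extends to a positive continuous function on $W\times[-1,1]$.

\begin{proposition}\label{GH}
{\rm (i)} For every $\epsilon>0$ there is a regular $G$ with $G_p'(0)=\kappa^2$ and $|G_p(\theta)|\le\epsilon$ for all $p$ and $\theta$.

{\rm (ii)} Let $q\in W$ and let $E$ be an open neighbourhood of $q$. There is $c_*>0$ such that for every $\epsilon\in(0,1)$ there is a regular $H$ with
\[
H_q(\theta)\ge c_*\theta^{2q-1}\quad(0\le\theta\le1),\qquad|H_p(\theta)|\le\epsilon|\theta|\quad(p\in W\setminus E).
\]
\end{proposition}

\begin{proof}
(i) Take $G=\kappa\Gamma_{s_0}^K(\kappa\theta,\kappa\theta)$. By \eqref{hom} and \eqref{loss}, it is regular and has slope $\kappa^2$ at zero. By \eqref{switch} and Dini's theorem, it tends to zero uniformly as $K\to\infty$.

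(ii) For $0<s\le s_0$, Lemma \ref{rules} shows that
\[
\Theta_s(\theta)=\kappa^2\big(\kappa^2\theta-\Gamma_s(\kappa^2\theta,\kappa^2\theta)\big)
\]
is attainable. We have $V_{1}(\bk)\ne0$ and $V_{-1}(-\bk)\ne0$. So \eqref{hom} and \eqref{loss} give, uniformly on $W$,
\begin{equation}\label{Theta}
\Theta_s(\theta)/\theta\sim s^2|\theta|^{2p-2},\qquad\Theta_s(c\theta)=c\,\Theta_{sc^{p-1}}(\theta)\quad(0<c\le1).
\end{equation}
Another application of Lemma \ref{rules} shows that
\[
\Psi(\theta)=\kappa\big(\Theta_{s_0}(c\kappa\theta)-c\,\Theta_{s_0c^{q-1}}(\kappa\theta)\big)=\kappa c\big(\Theta_{s_0c^{p-1}}-\Theta_{s_0c^{q-1}}\big)(\kappa\theta)
\]
is attainable. It vanishes identically for $p=q$. The ratio of the last two terms is comparable to $c^{2(p-q)}$. Hence we can fix $c$ so small that $\Psi(\theta)\ne0$ for $p\in W\setminus E$ and $\theta\ne0$.

Now consider the attainable function
\[
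\Xi^K(\theta)=\kappa\,\Gamma_{s_0}^K\big(\Theta_{s_0}(\kappa\theta),\Psi(\kappa\theta)\big).
\]
For $p=q$ it equals $\kappa\Theta_{s_0}(\kappa\theta)$ for every $K$. The quotient $\Xi^K(\theta)/\theta$ is nonnegative and continuous, with value $0$ at $\theta=0$, by \eqref{Theta}. On $(W\setminus E)\times[-1,1]$ it decreases to zero as $K\to\infty$, by \eqref{switch}. By Dini's theorem it is at most $\epsilon$ there for large $K$. Then $H(\theta)=\kappa(\Xi^K(\kappa\theta)+\epsilon\kappa\theta)$ has the required properties.
\end{proof}

\section{Selection of a power}
The rescaling
\[
\cD_\Lambda(u,v)=\Lambda^{2/(p-1)}\big(u(\Lambda\,\cdot),\Lambda v(\Lambda\,\cdot)\big)
\]
preserves the coupling. A \emph{step} is a program $Q$ inside $B_\Lambda$, together with the \emph{factor} $\Lambda\ge2$. It acts by $\hat Q_{p,\mu}=\cD_\Lambda Q_{p,\mu}$, which takes states of $\cH_2$ into $\cH_1$. The product $Q'Q$ of two steps consists of $Q$, followed by $Q'$ magnified by $\Lambda$ in space and time (its dampings are divided by $\Lambda$). It has factor $\Lambda\Lambda'$ and duration $D+\Lambda D'$, and it acts by $\hat Q'\hat Q$.

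A program is \emph{bounded for} $(W,\lambda)$ if, for all $p\in W$ and all $z$ in the closed unit ball of $\cH_2$, the solution with coupling $\lambda$ exists and stays bounded by $C\|z\|$. By homogeneity, the same then holds for every coupling in $[0,\lambda]$.

Fix $L_0$ with $B_2\subset L_0\Omega$. We have $\langle\be,\be_{L_0\Omega}\rangle>0$, because $-\Delta e$ is a positive measure in $\Omega$ with $0$ in its support. On $\cH_2$ put
\[
\ell(z)=\langle z,\be_{L_0\Omega}\rangle/\langle\be,\be_{L_0\Omega}\rangle .
\]
Fix $f$ as in Lemma \ref{test} with $\int ef\,dx=1$. Then fix $\delta\in(0,1/2]$ so small that $\delta\|\ell\|\le1/2$ and $\delta|\int uf\,dx|\le\frac14\|(u,v)\|$ on $\cH_2$. For $\theta>0$ let
\[
\cC(\theta)=\{z\in\cH_2:\|z-\theta\be\|\le\delta\theta\},
\]
and define $\cC'(\theta)$ in the same way with $\delta/2$ in place of $\delta$. On $\cC(\theta)$ we have $\theta/2\le\ell\le3\theta/2$.

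A step \emph{preserves the cone} if its linear action $\hat Q_{p,0}$ maps $\cC(1)$ into $\bigcup_{\theta\ge c}\cC'(\theta)$ for some $c>0$. This property passes to products. It does not depend on $p$, which enters $\hat Q_{p,0}$ only through a positive factor.

\begin{proposition}\label{QY}
Let $q\in W$ and let $E$ be an open neighbourhood of $q$. There are $\lambda>0$, $\theta_*\in(0,1/4]$ and steps $Q$ and $Y$, which are bounded for $(W,\lambda)$ and preserve the cone, with the following properties for $p\in W$.
\begin{itemize}
\item[(a)] If $z\in\cH_2$ and $\|z\|\le1$, then $\|\hat Q_{p,\lambda}z\|\le1/2$ and $\|\hat Y_{p,\lambda}z\|\le1/2$. If moreover $p\notin E$, then $\|\hat Y_{p,\lambda}z\|\le\|z\|/2$.
\item[(b)] If $z\in\cC(\theta)$ and $\theta\le1/2$, then $\hat Q_{p,\lambda}z\in\cC'(\theta')$ for some $\theta'$ with $\min\{2\theta,\theta_*\}\le\theta'\le1/2$.
\item[(c)] $\hat Y_{q,\lambda}$ maps $\cK=\bigcup_{\theta_*\le\theta\le1/2}\cC(\theta)$ into itself.
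\item[(d)] For some $\varrho>0$, the operators $(\hat Y_{q,0}/\varrho)^m$ on $\cH_2$ converge in norm to $z\mapsto\ell_*(z)\be_*$, where $\be_*\ne0$ and $\ell_*\ge1/4$ on $\cC(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a fixed small $c_0\in(0,\delta]$, the map $z\mapsto c_0\ell(z)\be_{L_0\Omega}$ on $\cH_2$ is $\Pi_{L_0\Omega}$ followed by an attenuation. Follow it by a regular function $G$ run in $L_0\Omega$, and then by the map of Lemma \ref{dil} with $\Lambda\ge L_0$. Put
\[
\hat G_p(x)=\tfrac12\Lambda^{2/(p-1)}(L_0/\Lambda)^\gamma G_p(c_0x).
\]
By stability, for each $\epsilon>0$ and all small $\lambda$ we obtain a step $Q$ with factor $\Lambda$, bounded for $(W,\lambda)$, such that
\begin{equation}\label{step}
\|\hat Q_{p,\lambda}z-\hat G_p(\ell(z))\be\|\le\epsilon\|z\|\qquad(p\in W,\ z\in\cH_2,\ \|z\|\le1).
\end{equation}
Letting $z\to0$ along rays, we also get
\begin{equation}\label{linstep}
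\|\hat Q_{p,0}z-\hat G_p'(0)\ell(z)\be\|\le\epsilon\|z\| .
\end{equation}
We use this construction twice. The number $\epsilon$, and after it $\lambda$, will be chosen last.

For $Q$, take $G$ from Proposition \ref{GH}(i). First choose $\Lambda$ so that $\hat G_p'(0)\ge8$ on $W$. This is possible because $2/(p-1)>\gamma$. Then choose $G$ so that $|\hat G_p|\le1/4$. By regularity there is $\theta_*\in(0,1/4]$ with
\[
\hat G_p(x)\ge\min\{4x,\theta_*\}\qquad(0\le x\le1).
\]
For $z$ as in (b), put $\theta'=\hat G_p(\ell(z))$. Then $\theta'\ge\min\{2\theta,\theta_*\}\ge2\theta_*\theta$ and $\|z\|\le2\theta$. So (b) and the first inequality of (a) hold if $\epsilon\le\delta\theta_*/2$. We also have $\|\hat Q_{p,\lambda}z\|\le M\|z\|$, with $M\ge1$ independent of $\epsilon$ and $\lambda$.

For a second step $Q'$, take the factor $L_0$ and the function $c'H$, with $H$ from Proposition \ref{GH}(ii). Let $\hat H$ be the corresponding function in \eqref{step}. Since $|H_p(\theta)|\le|\theta|$, we can fix $c'>0$, independently of $H$, so that $|\hat H_p(\ell(z))|\le\|z\|/4$. There is $\theta_{**}>0$, again independent of $H$, with $\hat H_q(\ell(z))\ge\theta_{**}$ on $\cK$. Choose $j\ge1$ with $2^j\theta_{**}\ge\theta_*$. Then choose $H$ so that
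\[
|\hat H_p(\ell(z))|\le\tfrac14M^{-j}\|z\|\qquad(p\in W\setminus E).
\]
If $\epsilon\le\min\{M^{-j}/4,\delta\theta_{**}\}$, then $Y=Q^jQ'$ satisfies (a), and (c) follows from (b).

The functions $G$, $H$ and the integer $j$ are now fixed. By \eqref{linstep}, fixed positive multiples of $\hat Q_{q,0}$ and $\hat Y_{q,0}$ tend in norm to the rank one projection $z\mapsto\ell(z)\be$ as $\epsilon\to0$. So both steps preserve the cone for small $\epsilon$. An operator close to this projection has one simple real eigenvalue near $1$, with spectral projection near $\ell(\cdot)\be$, and the rest of its spectrum lies near $0$. This gives (d).
\end{proof}

We now add the blow-up test. Apply Lemma \ref{test} with $c=\frac14\theta_*\min_W\lambda^{1/(p-1)}$. By homogeneity, for $p\in W$ and coupling $\lambda$,
\begin{equation}\label{blow}
\text{if \eqref{testa} holds and }\cM_T(z(0))>\theta_*/4,\text{ no solution exists on }[0,T].
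\end{equation}
The first term of $\cM_T$ is at least $3\theta_*/4$ on $\cK$, and the second is $O(1/T)$ there. We fix $T\ge2$ so large that \eqref{blow} holds and $\cM_T\ge\theta_*/2$ on $\cK$. The \emph{test move} is $(B_{2T},b,T)$, where $b=(2T-t)f/g$ for $0\le t\le T$.

\begin{proposition}\label{trial}
There are a step $Z$ which begins with the test move and contains further moves, an integer $m\ge1$, and a compact neighbourhood $J$ of $q$ in $W$, with the following properties.
\begin{itemize}
\item[(a)] $X=ZY^m$ preserves the cone and is bounded for $(W\setminus E,\lambda)$. For $p\in W\setminus E$, the map $\hat X_{p,\lambda}$ takes the unit ball of $\cH_2$ into itself.
\item[(b)] $\cM_T(\hat Y_{p,\lambda}^mz)\ge\theta_*/3$ for $p\in J$ and $z\in\cK$.
\end{itemize}
\end{proposition}

\begin{proof}
We follow $\be_*$ under the linear evolution. The test move is invertible on $\cH_{2T}$, so it takes $\be_*$ to a nonzero state. After a suitable free move in $B_{2T}$, the velocity $v$ is nonzero. Choose a ball $O\subset B_{2T}$ with $\int_Ov\,dx\ne0$. After a short free move in $O$, we have $\int_{\R^n}v\,dx\ne0$.

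The function $\tilde e$ is continuous and positive at the origin. So, for large $\Lambda$, the map $\tilde\Pi_{\Lambda\Omega}$ takes this state to a nonzero multiple of $\be_{\Lambda\Omega}$. An attenuation makes the multiple positive. Replacing the last two maps by approximating programs, we obtain a step $Z$ with
\[
\|\hat Z_{q,0}\be_*-\theta\be\|\le\delta\theta/4\quad\text{for some }\theta>0.
\]

By Proposition \ref{QY}(d), $ZY^m$ preserves the cone for large $m$. For $p\in W\setminus E$, the map $\hat Y^m_{p,\lambda}$ takes the unit ball into the ball of radius $2^{-m}$. Since $Z$ is fixed, stability gives the rest of (a) for large $m$. Fix such an $m$. By Proposition \ref{QY}(c), we have $\cM_T(\hat Y_{q,\lambda}^mz)\ge\theta_*/2$ on $\cK$. Now (b) follows from stability with respect to $p$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Lemma \ref{pen} gives convergence for each single state. We need an approximation which is uniform on balls of the energy space. The error is split into a part near the origin and a much smaller part, which may fill the light cone.

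\begin{proposition}\label{real}
Let $P$ be a program inside $B_\Lambda$ of duration $D$, bounded for $(W,\lambda)$, and let $2\le R\le\Lambda-1$. Let $\epsilon>0$. For all sufficiently small $\eta>0$ and every $\eta'>0$, there are $D'\in(D,D+1]$ and a nonnegative $a\in C_0^\infty((0,D')\times\R^n)$ with the following property.

Let $p\in W$, $\mu\in[0,\lambda]$, $0<r\le1$ and
\[
z=\theta\be+z'+z'',\qquad z'\in\cH_1,\quad z''\in\cH_R,\quad|\theta|+\|z'\|\le r,\quad\|z''\|\le\eta r .
\]
Then the solution of \eqref{mu} with data $z$ exists on $[0,D']$, and its final state is
\[
P_{p,\mu}(\theta\be+y)+\zeta'+\zeta'',
\]
where $y\in\cH_2$, $\|y\|\le\|z'\|$, $\zeta'\in\cH_\Lambda$, $\|\zeta'\|\le\epsilon r$ and $\|\zeta''\|\le\eta'r$.

Suppose also that an initial segment $P'$ of $P$ is bounded for $(W',\lambda)$. Then the same $a$ can be chosen to give this conclusion for $P'$ and $p\in W'$, at the time corresponding to the end of $P'$. The values of $a$ during one move may be prescribed as in Lemma \ref{pen}.
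\end{proposition}

\begin{proof}
By homogeneity we may take $r=1$. By stability, for small $\eta$ the program is defined and uniformly bounded on the $2\eta$-neighbourhood in $\cH_{R+1}$ of the unit ball of $\cH_2$. Moreover, a change of the data by $2\eta$ changes the final state by at most $\epsilon$. Let $\eta_1>0$ be a further small number.

On a short interval $[0,\tau]$, $\tau\le1$, use the damping $a(t)=N\chi(t/\tau)$, where $0\le\chi\in C_0^\infty(0,1)$ is nonzero. It may be cut off outside $B_{R+2}$ without changing our solutions. Let $\Sigma$ be its linear propagator, which is a contraction. As $\tau\to0$, we have $\Sigma\be\to\be$ uniformly in $N$. Indeed, a smooth approximation of $e$ is a stationary solution up to a source independent of $N$. Fix $\tau$ so that, for every $N$, we have $\|\Sigma\be-\be\|\le\eta$ and the nonlinear solution at time $\tau$ is within $\eta_1$ of $\Sigma z$. Put
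\[
y=\Sigma z',\qquad\zeta'=P_{p,\mu}(\Sigma z)-P_{p,\mu}(\theta\be+y).
\]
Since $\|\Sigma z-\theta\be-y\|\le2\eta$, these have the stated properties.

For $w''+a(t)w'+|\xi|^2w=0$, the energy $\mathcal E=|w'|^2+|\xi|^2|w|^2$ satisfies
\[
\big(\mathcal E+a\operatorname{Re}(\bar ww')\big)'=-a\mathcal E+O(\mathcal E/|\xi|).
\]
Hence, as $|\xi|\to\infty$, the norm of the Fourier multiplier of $\Sigma$ tends to $\exp(-\frac12\int a\,dt)$. So we can fix $N$ and then $\xi_0$ such that the part of $\Sigma z$ with frequencies $|\xi|>\xi_0$ has norm at most $\eta_1/4$, for all our data $z$. The remaining parts form a precompact set, because the states $\Sigma z$ are bounded in $\cH_{R+1}$. Thus the set of all $\Sigma z$ contains a finite $\eta_1$-net.

Take also a finite $\eta_1$-net of $W\times[0,\lambda]$. After time $\tau$, use a damping $a_\nu$ from Lemma \ref{pen}. We choose $\nu$ so large that the error is at most $\eta_1$ for the finitely many data and parameters in these nets. The corresponding solutions are bounded independently of $\eta_1$, and the stability constant does not depend on the damping. Hence, for all $(p,\mu,z)$, the solution exists and ends within $C\eta_1$ of $P_{p,\mu}(\Sigma z)$, with $C$ independent of $\eta_1$. It suffices to take $\eta_1$ small.

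The segment $P'$ adds finitely many conditions of the same kind on $\eta$, $\eta_1$, $\tau$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The list of trials.} Write $S$ as an increasing union of compact sets $S^j$. Each open set $I\setminus S^j$ is a countable union of compact intervals. These can be chosen to have open neighbourhoods, relatively compact in $I\setminus S^j$, such that each point lies in only finitely many of them. List all these intervals and neighbourhoods, for all $j$, as $(J^i,E^i)_{i\ge1}$. A point of $I\setminus S$ lies in infinitely many $J^i$. A point of $S$ lies in only finitely many $E^i$.

Choose compact intervals $W^i\supset\overline{E^i}$ increasing to $I$. Apply Propositions \ref{QY} and \ref{trial} to $W^i$, $E^i$ and each $q\in J^i$. Cover $J^i$ by finitely many of the resulting neighbourhoods $J$. Listing these choices in order of $i$, we obtain
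\[
W_k,\ E_k,\ J_k,\ \lambda_k,\ \theta_k,\ Q_k,\ Y_k,\ X_k\qquad(k\ge1),
\]
where $\theta_k$ stands for $\theta_*$. The sets $W_k$ increase to $I$, and
\begin{equation}\label{list}
\begin{aligned}
p\in S&\ \Longrightarrow\ p\in W_k\setminus E_k\text{ for all large }k,\\
p\in I\setminus S&\ \Longrightarrow\ p\in J_k\text{ for infinitely many }k.
\end{aligned}
\end{equation}

\emph{The blocks.} Let $D_k$ be the duration of $Q_k$, and put $R_k=2D_k+4$. Multiplication by $\sigma_k=(\lambda_k/\lambda_{k+1})^{1/(p-1)}$ changes the coupling from $\lambda_k$ to $\lambda_{k+1}$. Choose $m_k$ with $2^{-m_k}\sigma_k\le1$ on $W_k$, and put
\[
P_k=Q_k^{i_k},\qquad P_k^+=Q_{k+1}^{i_k}Y_k^{m_k}X_k .
\]
The duration of any power of $Q_k$ is at most $D_k$ times its factor. So we can fix $i_k\ge1$ so large that the factor $\Lambda$ and the duration $D$ of each of these two steps satisfy
\begin{equation}\label{supp}
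R_k+1\le\Lambda,\qquad R_k+1+D\le\tfrac12R_{k'}\Lambda .
\end{equation}
Here $k'=k$ for $P_k$, and $k'=k+1$ for $P_k^+$.

Both steps preserve the cone. The step $P_k$ is bounded for $(W_k,\lambda_k)$, and it satisfies what is stated for $Q$ in Proposition \ref{QY}(a),(b). The step $P_k^+$ is bounded for $(W_k\setminus E_k,\lambda_k)$. For these $p$, its action followed by multiplication by $\sigma_k$ maps the unit ball into the ball of radius $1/2$. The segment of $P_k^+$ before the test move is bounded for $(W_k,\lambda_k)$.

Apply Proposition \ref{real} to both steps with $R=R_k$. For $P_k^+$, use also the segment before the test move, and keep the damping \eqref{testa} during that move. For each $k$ we first choose $\epsilon$ small, and then one $\eta=\eta_k$ serving both steps. When all $\eta_k$ have been fixed, we choose for each $k$ a number $\eta'$ which is small in terms of the two steps, $\eta_k$ and $\eta_{k+1}$. This gives dampings $a_k$ and $a_k^+$, which we call \emph{blocks}.

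The \emph{map} of a block is its solution operator with coupling $\lambda_k$, followed by $\cD_\Lambda$. For $a_k^+$ we also multiply by $\sigma_k$. With $z'\in\cH_1$ and $z''\in\cH_{R_k}$, define the open subsets of $\cH_{R_k}$
\begin{align*}
\cB_k&=\{z'+z'':\|z'\|<1,\ \|z''\|<\eta_k\},\\
\cC_k(\theta)&=\{\theta\be+z'+z'':\|z'\|<\delta\theta,\ \|z''\|<\eta_k\theta\},\qquad\cC_k=\bigcup_{\theta>0}\cC_k(\theta).
\end{align*}
If $\epsilon$ and $\eta'$ are small enough, the blocks have the following properties.
\begin{itemize}
\item[(B1)] For $p\in W_k$, the map of $a_k$ takes $\cB_k$ into $\cB_k$. For $p\in W_k\setminus E_k$, the map of $a_k^+$ takes $\cB_k$ into $\cB_{k+1}$.
\item[(B2)] For $p\in W_k$ and $\theta\le1/2$, the map of $a_k$ takes each state of $\cC_k(\theta)$ into some $\cC_k(\theta')$ with $\min\{2\theta,\theta_k\}\le\theta'\le1/2$.
\item[(B3)] For the linear equation, the maps of $a_k$ and $a_k^+$ take $\cC_k$ into $\cC_k$ and $\cC_{k+1}$, respectively.
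\item[(B4)] For $p\in J_k$ and $\theta_k\le\theta\le1/2$, every solution starting in $\cC_k(\theta)$ blows up during the block $a_k^+$.
\end{itemize}

To check these, use Proposition \ref{real} with $\theta=0$ and $r=1$ for (B1), and with $r=2\theta$ for the others. By linearity we may take $\theta=1/2$ in (B3). After rescaling, the main term has norm at most $1/2$ in (B1). In (B2) and (B3) it lies in some $\cC'(\theta')$ with $\theta'/\theta$ bounded below. The rescaled $\zeta'$ belongs to $\cH_1$ and fits into the remaining margin if $\epsilon$ is small. The rescaled $\zeta''$ belongs to $\cH_{R_{k'}}$ by \eqref{supp}, and it satisfies the bound involving $\eta_{k'}$ if $\eta'$ is small. In (B4) we have $\theta\be+y\in\cK$. By Proposition \ref{trial}(b), for small $\epsilon$ and $\eta'$ the rescaled state at the start of the test move satisfies $\cM_T>\theta_k/4$. So \eqref{blow} applies.

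\emph{The damping.} The $k$-th \emph{stage} consists of $\nu_k$ blocks $a_k$, followed by one block $a_k^+$. The numbers $\nu_k$ are chosen below. If a block $b$ of duration $D'$ and factor $\Lambda$ starts at time $\bar t$ with scale $L$, we set
\[
a(t,x)=L^{-1}b\big((t-\bar t)/L,x/L\big)\qquad(\bar t\le t\le\bar t+LD').
\]
The next block starts at time $\bar t+LD'$ with scale $L\Lambda$. Let $t_k$ and $L_k$ be the time and the scale at the start of stage $k$. We begin with $t_1=L_1\ge1$, and put $a=0$ for $t\le t_1$.

For a solution of \eqref{eq}, the \emph{normalized state} at the start of a block of stage $k$ is $\lambda_k^{-1/(p-1)}\cD_L(u,u_t)(\bar t)$. Successive normalized states are related by the maps of the blocks.

By \eqref{supp} and induction, every block of stage $k$ satisfies
\begin{equation}\label{time}
\bar t\le\tfrac12R_kL .
\end{equation}
Hence $1+t\le C_kL$ during the block. Throughout stage $k$ we therefore have
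\begin{equation}\label{symbol}
|\partial_{t,x}^\alpha a|\le C_{k,\alpha}(1+t)^{-1-|\alpha|},
\end{equation}
where $C_{k,\alpha}$ is independent of $L_1,\nu_1,\nu_2,\dots$. We shall arrange that
\begin{equation}\label{wait}
t_k\ge k,\qquad\omega(t)\ge C_{k,\alpha}\quad\text{for }t\ge t_k\text{ and }|\alpha|\le k+1 .
\end{equation}
Then $a$ is defined and smooth on $[0,\infty)\times\R^n$, and (iii) holds.

Choose $L_1$ so that \eqref{wait} holds for $k=1$. Take $\psi\in C_0^\infty(B_1)$ with $(\psi,0)\in\cC_1(1)$. Let $\varphi$ be the data at time $0$ of the free wave whose state at time $t_1$ is $(\psi(\cdot/L_1),0)$. They are smooth and supported in $B_{2L_1}$.

Suppose that $a$ has been defined up to $t_k$. By (B3), the normalized state at $t_k$ of the linear solution with data $\varphi$ is $c(p)z_k$. Here $z_k\in\cC_k(1)$ does not depend on $p$, and $c$ is positive and continuous. For small $\varepsilon$, the solution of \eqref{eq} with data $\varepsilon\varphi$ exists up to $t_k$. Its normalized state lies in $\cH_{R_k}$, by \eqref{time} and $R_k\ge4$. After division by $\varepsilon c(p)$, this state converges to $z_k$ as $\varepsilon\to0$, uniformly for $p\in W_k$.

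Since $\cC_k(1)$ is open, we can fix $\varepsilon_k\in(0,1/k)$ such that, for all $p\in W_k$, the normalized state belongs to $\cC_k(\varepsilon_kc(p))$ and $\varepsilon_kc(p)\le1/2$. Now choose $\nu_k$ so large that
\[
2^{\nu_k}\varepsilon_k\min_{W_k}c\ge\theta_k
\]
and that \eqref{wait} holds for $k+1$. This is possible because $t_{k+1}\to\infty$ as $\nu_k\to\infty$. The construction of $a$ is complete.

\emph{Conclusion.} Let $p\in J_k$. By (B2), the solution with data $\varepsilon_k\varphi$ enters the block $a_k^+$ in some $\cC_k(\theta)$ with $\theta_k\le\theta\le1/2$. By (B4) it blows up. In view of \eqref{list}, this proves (ii), and hence $\cG(a)\subset S$.

Let $p\in S$ and $R>0$. By \eqref{list} there is $k$ such that $L_k\ge R$ and $p\in W_j\setminus E_j$ for all $j\ge k$. Sufficiently small data supported in $\{|x|\le R\}$ give a solution up to time $t_k$. By \eqref{time} and stability, its normalized state at that time lies in $\cB_k$. By (B1) the solution passes through every later block, so it is global. Thus $S\subset\cG(a)$, and (i) is proved.
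\end{proof}

\section{Proof of Theorem \ref{second}}
Put $W=S_0\cup S_1$ and $E=\R\setminus S_0$. Apply Propositions \ref{QY} and \ref{trial} to each $q\in S_1$, and cover $S_1$ by finitely many of the neighbourhoods $J$. Repeat this finite list of trials periodically, with $W_k=W$ and $E_k=E$. Every $p\in S_0$ lies in $W_k\setminus E_k$ for all $k$, and every $p\in S_1$ lies in infinitely many $J_k$.

Carry out the construction of Section 7 for this list, keeping only the condition $t_k\ge k$ from \eqref{wait}. The steps $P_k$ and $P_k^+$, the numbers $\eta_k$ and the blocks can all be chosen periodic in $k$. The constants in \eqref{symbol} are then bounded in $k$, which gives the stated estimates for $a$. The conclusion of Section 7 shows that $S_0\subset\cG(a)$ and $S_1\cap\cG(a)=\emptyset$. \qed

\end{document}
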